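# Local spin droplets in 2D metals beyond the Gaussian regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the probability $\mathcal P$ that a region of a two-dimensional metal with conductance $g\gg1$ is Stoner unstable while the metal as a whole is paramagnetic. The known result, $-\ln\mathcal P=\gamma g^2(1+F_0)^2$, is restricted to $1/g\ll1+F_0<1/\sqrt g$, and a log-normal tail was expected outside this window. We remove the upper restriction and show that the tail is a power law, $\mathcal P\sim[g(1+F_0)/|F_0|]^{-\pi\beta g/4}$, where $\beta$ is the Dyson index. It is produced by a single anomalously localized state. Its exponent follows from the sharp Moser–Trudinger inequality and depends neither on the size nor on the shape of the droplet. The two laws meet at $1+F_0\sim\sqrt{\ln g/g}$. We also bound the Gaussian constant from both sides, $0.28\beta<\gamma<0.74\beta$, which revises the earlier estimate $\gamma\approx3.9$.

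## I. INTRODUCTION

A metal becomes ferromagnetic when the spin-exchange constant $F_0$ reaches $-1$. In two dimensions disorder drives $F_0$ towards this value [1]. It also makes the susceptibility random, so that rare regions can polarize before the bulk does. Such moments have been studied near the metal-insulator transition [2] and, recently, in Hartree–Fock calculations for 2D layers with $g\sim1$ [3]. Spin droplets have also been inferred from magnetization measurements in silicon [4].

For a good metal the problem was posed by Narozhny, Aleiner and Larkin [5]. They treated the non-local susceptibility as a Gaussian random kernel and found that a local spin droplet (LSD) of any size appears with probability $\exp[-\gamma g^2(1+F_0)^2]$. Their approach holds for

$$1/g\ll1+F_0<1/\sqrt g ,\tag{1}$$

a window that closes as the metal gets cleaner. Beyond it they anticipated the log-normal tail of Ref. [6]. We know of no later calculation of the probability outside this window.

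Tails of single-particle distributions are governed by anomalously localized states, which are described by instantons of the sigma model [7–9]. In particular, the inverse participation ratio of one eigenstate has a power-law tail [9,10]. A transition from Gaussian fluctuations to a tail dominated by one resonance was found by Texier and Majumdar for the delay time of a chaotic cavity [11]. We use both ideas. They do not by themselves give the droplet probability, because the static susceptibility involves all pairs of states, and the required excess is small compared with its mean.

In this paper we find the probability for all $-1<F_0<0$ with $g(1+F_0)\gg1$. Let

$$\delta=\frac{1+F_0}{|F_0|},\qquad x=g\delta,\qquad n=\frac{\pi\beta g}{4},$$

where $\beta=1$ with time-reversal symmetry and $\beta=2$ without it. For $g\gg1$ and $x\gg1$, with $x$ at most a power of $g$, our result is

$$\boxed{-\ln\mathcal P=[1+o(1)]\,\min\{\gamma x^2,\ n\ln x\}},\qquad 0.28\beta<\gamma<0.74\beta .\tag{2}$$

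On the second branch we obtain more precisely $-\ln\mathcal P=n[\ln x+O(\ln\ln x)]$.

We use the mean-field model of Ref. [5]. Disorder averages are evaluated in the diffusive sigma model [12] by loop and saddle-point expansions in $1/g$. Equation (2) therefore has the status usual for that method and is not a mathematical theorem about a microscopic Hamiltonian. The steps connecting these averages to $\mathcal P$ are explicit inequalities.

Section II formulates the local Stoner criterion, and Section III explains the power law qualitatively. Section IV contains the derivation. Section V discusses physical consequences, and the Conclusions summarize the results. Technical inequalities are proved in the Appendix.

## II. STONER INSTABILITY

### A. Local criterion

Let $H$ be the orbital Hamiltonian measured from the Fermi level, $\nu$ the density of states per spin, $D$ the diffusion constant and $l$ the mean free path. We set $\hbar=1$, so that $g=2\pi/e^2R_\Box=4\pi\nu D$. As in Ref. [5], the temperature is zero, spin-orbit coupling is absent, and $g$ and $F_0$ include their renormalizations.

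A droplet of size $R\gg l$ has a real profile $\psi(\mathbf r)$ that vanishes for $r>R$, with

$$\int\psi^2d^2r=1,\qquad \psi_m\equiv\max|\psi|\sim1/R .$$

Its Thouless energy is $E_T=D/R^2$. The static response to this profile is

$$\Pi=\sum_{ab}|\psi_{ab}|^2\frac{f_a-f_b}{E_b-E_a},\qquad\langle\Pi\rangle=\nu ,$$

where $f_a$ are the occupation numbers of the eigenstates of $H$. The paramagnet is unstable if $1+F_0\Pi/\nu<0$, that is, if

$$\Pi>\nu(1+\delta).\tag{3}$$

In the notation of Ref. [5], $F_1^{(0)}=F_0(\Pi-\nu)/\nu$.

We denote the probability of (3) by $\mathcal P_\psi$. Following the optimal fluctuation method, $\mathcal P$ is its maximum over profiles. Below, the shape of the profile is fixed as $g\to\infty$. Constants denoted by $C$ or implied by $\lesssim$ may depend on this shape, but not on $g$, $x$ or $R$.

### B. Frequency representation

With $G_\omega=(i\omega-H)^{-1}$, define

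$$\Pi_\eta=\int_\eta^\infty\frac{d\omega}{\pi}X_\omega,\qquad X_\omega=-\mathrm{Re}\,\mathrm{Tr}(\psi G_\omega)^2 .\tag{4}$$

Integrating over $\omega$ gives

$$\Pi_\eta=\sum_{ab}|\psi_{ab}|^2\,\frac{\arctan(E_a/\eta)-\arctan(E_b/\eta)}{\pi(E_a-E_b)} .\tag{5}$$

Thus $\Pi_0=\Pi$, and $\Pi_\eta$ is the average of $\Pi$ over the position of the Fermi level with a Lorentzian weight of width $\eta$.

We shall work with the operator

$$M_\omega=|\psi|^{1/2}G_\omega|\psi|^{1/2}.$$

Let $s_\omega\le\psi_m/\omega$ be its largest singular value, and let $Y_\omega=\mathrm{Tr}\,M_\omega M_\omega^\dagger$. The following three facts hold for every realization of disorder (see the Appendix).

(i) When $\omega$ changes by a factor of two, $s_\omega$ and $Y_\omega^{1/2}$ change by at most a factor of two.

(ii) Replace $i\omega$ by $i\omega+i\kappa|\psi(\mathbf r)|$ with $\kappa>0$, and mark the resulting quantities by a tilde. Then

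$$\|\tilde M_\omega\|\le1/\kappa,\qquad|X_\omega-\tilde X_\omega|\le2\kappa s_\omega Y_\omega .\tag{6}$$

(iii) For $\psi\ge0$ and $\eta<\omega_0$,

$$\Pi_\eta\ge\Pi_{\omega_0}+\frac\eta\pi s_\eta^2-\frac{25}{8}\,\omega_0\Big(\sum_{i\ge0}Y_{2^i\omega_0}^{1/2}\Big)^2 .\tag{7}$$

## III. QUALITATIVE DISCUSSION

Typical fluctuations of $\Pi/\nu$ are of order $1/g$. Reaching the threshold (3) by shifting many levels slightly therefore costs an action of order $x^2$.

Alternatively, one resonance $\varphi$ of width $\Gamma$ at the Fermi level adds $(\int\psi|\varphi|^2)^2/\Gamma$ to $\Pi$. Suppose that its envelope is $e^\theta=(L/r)^\mu$ for $R<r<L$. The action of such a state is [7–9]

$$\frac n{4\pi}\int(\nabla\theta)^2d^2r=\frac n2\mu^2\ln\frac LR .$$

The norm $\mathcal N=\int e^\theta d^2r$ is of order $L^2$ for $\mu<2$ and of order $R^2(L/R)^\mu$ for $\mu>2$. The width is $\Gamma\sim D/\mathcal N$. The resonance then contributes $(\nu/g)(L/R)^{2\mu-2}$ for $\mu<2$ and $(\nu/g)(L/R)^{\mu}$ for $\mu>2$.

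Equating this contribution to $\nu\delta$ fixes $L$. The action becomes

$$\frac{\mu^2}{4(\mu-1)}\,n\ln x\quad(1<\mu<2),\qquad\frac\mu2\,n\ln x\quad(\mu>2).$$

The minimum is $n\ln x$, reached at $\mu=2$ and $L\sim R\sqrt x$. A log-normal law would result if $L/R$ were held fixed. Here $L$ adjusts itself, and the tail becomes a power law. The parabolic multifractal spectrum gives the same exponent $n$ for the participation ratio [9,10].

This estimate leaves two questions open. One must show that no other fluctuation is cheaper, and that the remaining states do not cancel the contribution of the resonance. We settle both in the next section.

## IV. LOCAL SPIN DROPLETS

### A. Gaussian fluctuations

Let $\mathcal D_\omega=(\omega-D\nabla^2)^{-1}$. To leading order in $1/g$, for $\omega,\omega'>0$ and up to terms independent of $a-b$ [13],

$$\big\langle\ln\det(i\omega-H-a\psi)\,\ln\det(-i\omega'-H-b\psi)\big\rangle_c=-\frac2\beta\,\mathrm{Tr}\ln\big[1+i(a-b)\mathcal D_{\omega+\omega'}\psi\big].$$

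Applying $\partial_a^2\partial_b^2$ at $a=b=0$ gives $\langle X_\omega X_{\omega'}\rangle_c=(6/\beta)\,\mathrm{Tr}(\mathcal D_{\omega+\omega'}\psi)^4$. Hence

$$\mathrm{Var}\,\Pi=\frac6{\beta\pi^2}\int_0^\infty\omega\,d\omega\,\mathrm{Tr}(\mathcal D_\omega\psi)^4=\frac{\nu^2}{2\gamma_\psi g^2},\tag{8}$$

where

$$\gamma_\psi=\frac{\beta\pi^2}{8\mathcal J_\psi},\qquad\mathcal J_\psi=24\pi^2\int_0^\infty w\,dw\,\mathrm{Tr}\big[(w-\nabla^2)^{-1}\psi\big]^4 .\tag{9}$$

To check the normalization, take $\psi=1$ and a single mode, $\mathcal D_\omega=1/(\omega+\Gamma)$. Then $\Pi$ is the density of states, and Eq. (8) gives its known variance $1/\beta\pi^2\Gamma^2$ [13].

In the window (1) the distribution is Gaussian [5], and $-\ln\mathcal P_\psi=\gamma_\psi x^2$. The functional $\mathcal J_\psi$ is scale invariant. In the Appendix we show that its supremum obeys

$$1.67\le\mathcal J\le\frac{2+16\ln2}{3}\approx4.36 .\tag{10}$$

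This gives the bounds on $\gamma=\beta\pi^2/8\mathcal J$ stated in Eq. (2). The upper bound on $\mathcal J$ shows that no profile can make the exponent arbitrarily small, which a variational estimate cannot do. The value $\gamma\approx3.9$ quoted in Ref. [5] lies outside our interval. We have not traced the origin of that difference.

The rest of this section treats $x^2\ge g$.

### B. Anomalously localized states

We first find the tail of the distribution of $s_\omega$. Consider

$$Z(\lambda)=\big\langle\det(1-\lambda^2M_\omega M_\omega^\dagger)^{-\beta/2}\big\rangle .$$

The determinant can be written as

$$\det(1-\lambda^2M_\omega M_\omega^\dagger)=\det\begin{pmatrix}\omega+iH&-\lambda|\psi|\\-\lambda|\psi|&\omega-iH\end{pmatrix}\Big/\det(\omega^2+H^2).$$

So $Z$ is the partition function of the supersymmetric sigma model with a source that mixes the retarded and advanced bosons. On configurations with one non-compact angle $\theta(\mathbf r)$, the action is [7,9,12]

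$$S=\frac{\beta\pi\nu}{2}\int d^2r\Big[\frac D2(\nabla\theta)^2+2\omega(\cosh\theta-1)-2\lambda|\psi|\sinh\theta\Big].\tag{11}$$

As a check, its minimum at small $\lambda$ gives $\ln Z=\beta\lambda^2\langle Y_\omega\rangle/2$ with the standard diffuson expression

$$\langle Y_\omega\rangle=2\pi\nu\int|\psi|\,\mathcal D_{2\omega}|\psi|\,d^2r\lesssim\nu\min\Big\{\frac{\ln(2+E_T/\omega)}{E_T},\frac1\omega\Big\}.\tag{12}$$

For $\lambda\to\lambda+i0$, the imaginary part of $Z$ comes only from realizations with $\lambda s_\omega\ge1$. In the sigma model it comes from the lowest saddle point that separates the perturbative minimum of (11) from the region where $S\to-\infty$. As for other spectral tails [14],

$$\mathrm{Prob}(s_\omega>s)\simeq e^{-S_b},\tag{13}$$

where $S_b$ is the height of this barrier at $\lambda=1/s$. We need $S_b$ only up to $O(g)$. The prefactor and the contribution of the other singular values to the determinant lie within this accuracy.

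Measure lengths in units of $L=\sqrt{D/2\omega}$, and put

$$v=\lambda|\psi|/\omega,\qquad y=4D\omega s^2 .$$

Then $\omega s^2/\pi=\nu y/g$, and the action is $S=(n/4\pi)A$ with

$$A=K+2V-2\int v\sinh\theta,\qquad K=\int(\nabla\theta)^2,\qquad V=\int(\cosh\theta-1).\tag{14}$$

The normalization of $\psi$ and Hölder's inequality give

$$\|v\|_2^2=8/y,\qquad\|v\|_{4/3}\le(\pi R^2/L^2)^{1/4}\|v\|_2 .\tag{15}$$

*Lower bound on the barrier.* Moser's theorem [15] states the following. If $u$ vanishes outside a plane domain of area $|\Omega|$ and $\int(\nabla u)^2\le K$, then $\int_\Omega e^{4\pi u^2/K}\le C|\Omega|$.

Apply it to $u=\max(|\theta|-1,0)$, for which $|\Omega|\le CV$, and use $qu\le4\pi u^2/K+q^2K/16\pi$. Where $|\theta|<1$ and $q\ge2$, we have $|\sinh\theta|^q\le C(\cosh\theta-1)$. Together these give

$$\int|\sinh\theta|^q\le CV\,e^{q^2K/16\pi}.$$

With $p=q/(q-1)$, the inequalities of Hölder and Young now yield

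$$2\int v\sinh\theta\le C\|v\|_pV^{1/q}e^{qK/16\pi}\le2V+C\big(\|v\|_p\,e^{qK/16\pi}\big)^p .$$

For small $\|v\|_p$ it follows that

$$A\ge K-C\qquad\text{whenever}\qquad K\le K_q\equiv\frac{16\pi}{q}\ln\frac1{\|v\|_p}.$$

The perturbative minimum lies in this region and has $-C\le A\le0$. Every path from it to $A\to-\infty$ crosses the surface $K=K_q$, where $A\ge K_q-C$. Taking $q=2$ and $q=4$ and using (15), we obtain

$$S_b\ge n(\ln y-C),\tag{16}$$

$$S_b\ge n\Big(\tfrac12\ln y+\tfrac12\ln\frac LR-C\Big).\tag{17}$$

No symmetry of $\theta$ was assumed. The bound (16) holds at every frequency and for every normalized profile.

*Upper bound on the barrier.* Choose the frequency $\omega=\eta$ so that

$$L=L_1\sqrt{\ln y},\qquad L_1=R\sqrt y\,\ln^2y .$$

Consider the path $\theta_\xi=2\xi\ln[L_1/\max(r,R)]$ for $r<L_1$, with $\theta_\xi=0$ outside and $0\le\xi\le1$. Along it,

$$K\le8\pi\ln\frac{L_1}R=4\pi\ln y+16\pi\ln\ln y,\qquad V\le\frac\pi2\frac{L_1^2}{L^2}\Big(1+2\ln\frac{L_1}R\Big)=O(1).$$

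At $\xi=1$ the source term in (14) is of order $L_1^2/(RL\sqrt y)=\ln^{3/2}y$, which is much larger than $K$. The end point thus has a large negative action and lies beyond the barrier. The source term only lowers $A$ along the path, so $S_b\le(n/4\pi)\max(K+2V)+O(g)$. Combining this with (16),

$$-\ln\mathrm{Prob}\Big(\frac\eta\pi s_\eta^2>\frac{\nu y}g\Big)=n[\ln y+O(\ln\ln y)]\qquad\text{at}\quad\eta=\frac{E_T}{2y\ln^5y}.\tag{18}$$

On this path $|\nabla\theta|\le2/R\ll1/l$, as the diffusion approximation requires.

### C. Contribution of the other states

We next bound the sum $Y_\omega$ of all squared singular values. Introduce

$$\Lambda=\ln x,\qquad\omega_0=\frac{\Lambda^5\psi_m^2}{\nu\delta}\sim\frac{\Lambda^5E_T}{x},\qquad\omega_j=2^{-j}\omega_0,\qquad\Lambda_j=\Lambda+|j|,\tag{19}$$

where $j$ is any integer. The powers of $\Lambda$ here and below are chosen for convenience. They affect only the coefficient of $\ln\ln x$ in the error term.

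The average $\langle\det(1+\lambda^2MM^\dagger)^k\rangle$ has no singularities. It is described by $k$ compact replicas, and the saddle-point approximation holds for $k\ll g$ up to the usual logarithm. The action per replica is

$$\pi\nu\int d^2r\Big[\frac D2(\nabla\vartheta)^2+2\omega(1-\cos\vartheta)-2\lambda|\psi|\sin\vartheta\Big].$$

For $w=2|\sin(\vartheta/2)|$ we have $|\nabla w|\le|\nabla\vartheta|$, $w^2=2(1-\cos\vartheta)$ and $\sin\vartheta\le w$. The action is therefore bounded below by its quadratic form in $w$, whose minimum is $-\lambda^2\langle Y\rangle$. Hence

$$\big\langle\det(1+\lambda^2MM^\dagger)^k\big\rangle\le\exp\{[1+o(1)]\,k\lambda^2\langle Y\rangle\}.$$

Fix any $\bar s$ and set $\lambda=1/\bar s$. If $s_\omega\le\bar s$, then $\ln\det(1+\lambda^2MM^\dagger)\ge\lambda^2Y\ln2$. Markov's inequality with $k=g/\Lambda_j^2$ now shows that, except with probability $e^{-g\Lambda_j^2}$,

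$$s_{\omega_j}\le\bar s\quad\Longrightarrow\quad Y_{\omega_j}\le2\langle Y_{\omega_j}\rangle+2\Lambda_j^4\,\bar s^2 .\tag{20}$$

These exceptional probabilities, summed over $j$, are negligible compared with $e^{-n\Lambda}$.

### D. Separation of the Gaussian part

We now construct a quantity $\tilde\Pi$ that is Gaussian far into its tail and almost always close to $\Pi$. In each octave $\omega_{j+1}<\omega<\omega_j$ with $j\ge0$, make the replacement (ii) in Eq. (4), with $\kappa=\kappa_j$ defined by

$$\omega_j/\kappa_j^2=\nu\delta\,\Lambda_j^{-6}.$$

Frequencies above $\omega_0$ are left unchanged. Then $\|\tilde M_\omega\|\le m_\omega$ in every realization, where $m_\omega=1/\kappa_j$ below $\omega_0$ and $m_\omega=\psi_m/\omega$ above it.

Cauchy's formula gives the exact representation

$$\tilde X_\omega=8m_\omega^2\,\mathrm{Re}\int_0^{2\pi}\frac{d\alpha}{2\pi}\,e^{-2i\alpha}\ln\det\Big(1-\frac{e^{i\alpha}}{2m_\omega}\tilde M_\omega\,\mathrm{sgn}\,\psi\Big).$$

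Each determinant is a ratio of two single-particle determinants whose energies stay away from the real axis. Thus $\langle e^{t\tilde\Pi}\rangle$ is a replica partition function without poles. Its total number of replicas is

$$N\sim|t|\int_0^\infty m_\omega^2\,d\omega\lesssim|t|\,\nu\delta/\Lambda^5 .$$

The $k$th cumulant carries a factor $g^{2-k}$ [6], so the loop expansion proceeds in powers of $N/g$, with at most one logarithm per loop. The large singular values that produce anomalous tails are absent by construction.

For $|t|\nu\delta\le g\Lambda^2$ we have $N/g\lesssim\Lambda^{-3}$, and therefore

$$\ln\big\langle e^{t(\tilde\Pi-\nu)}\big\rangle=\tfrac12t^2\,\mathrm{Var}\,\Pi\;[1+o(1)].\tag{21}$$

Two facts were used here. The mean is unchanged by the replacement, because averages of retarded functions alone contain no diffusion modes. The variance is unchanged to leading order, because $\omega_0$ and $\kappa_j\psi_m$ are much smaller than $E_T$. For the same reasons, Eq. (21) also holds with $\Pi_{\omega_0}$ in place of $\tilde\Pi$.

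The Legendre transform of (21) gives

$$\mathrm{Prob}\big(\tilde\Pi>\nu(1+\delta)\big)=e^{-\gamma_\psi x^2[1+o(1)]}\qquad\text{for}\quad2\gamma_\psi x^2<g\Lambda^2 .\tag{22}$$

For larger $x$, the choice $t=g\Lambda^2/\nu\delta$ bounds this probability by $e^{-g\Lambda^2/3}$.

To compare $\tilde\Pi$ with $\Pi$, define thresholds $\bar s_j$ by

$$\omega_j\bar s_j^2=\nu\delta\,\Lambda_j^{-20},$$

so that $\kappa_j\bar s_j=\Lambda_j^{-7}$. Call a realization regular if, for all $j\ge0$, it satisfies $s_{\omega_j}\le\bar s_j$ and the bound (20) with $\bar s=\bar s_j$.

The thresholds correspond to $y_j=x/\pi\Lambda_j^{20}$. For $j\le4\Lambda$, Eq. (16) gives $S_b\ge n[\Lambda-O(\ln\Lambda)]$. For $j>4\Lambda$ we use Eq. (17) with $L/R\ge2^{j/2}$, which gives $S_b\ge n[\Lambda+0.04j-10\ln\Lambda_j-C]$. Summing over $j$, the probability of an irregular realization is

$$\mathcal P_{\rm irr}\le e^{-n[\Lambda-O(\ln\Lambda)]}.\tag{23}$$

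For a regular realization, fact (i) and Eqs. (6), (12) and (20) give

$$|\Pi-\tilde\Pi|\lesssim\sum_{j\ge0}\Lambda_j^{-7}\omega_j\Big(\frac{\nu\Lambda_j}{E_T}+\Lambda_j^4\bar s_j^2\Big)\lesssim\frac{\nu}{x\Lambda}+\frac{\nu\delta}{\Lambda}\lesssim\frac{\nu\delta}\Lambda .$$

The last step uses $1/x\le\delta$, which is the condition $x^2\ge g$. Consequently,

$$\mathrm{Prob}\Big(\frac{\tilde\Pi}\nu>1+\delta+\frac{C\delta}\Lambda\Big)-\mathcal P_{\rm irr}\;\le\;\mathcal P_\psi\;\le\;\mathrm{Prob}\Big(\frac{\tilde\Pi}\nu>1+\delta-\frac{C\delta}\Lambda\Big)+\mathcal P_{\rm irr}.\tag{24}$$

The right inequality shows that no fluctuation is cheaper than Eq. (2) states. Wherever the first branch is the smaller one, the two inequalities together give $-\ln\mathcal P_\psi\simeq\gamma_\psi x^2$.

### E. Probability to form an LSD

It remains to show that the second branch is attained. Take any profile $\psi\ge0$, and apply Eq. (18) with $y=4x\Lambda^9$. The corresponding frequency $\eta$ is below $\omega_0$. With probability $e^{-n[\Lambda+O(\ln\Lambda)]}$, the second term in (7) then exceeds $4\nu\delta\Lambda^9$.

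The other two terms in (7) cannot cancel it. By Eq. (21) for $\Pi_{\omega_0}$ with $t=-g\Lambda^2/\nu\delta$,

$$\Pi_{\omega_0}\ge\nu-\nu\delta\Lambda^9 .$$

By Eq. (12), and Eq. (20) with the deterministic bound $\bar s=\psi_m/\omega_j$,

$$\omega_0\Big(\sum_{j\le0}Y_{\omega_j}^{1/2}\Big)^2\lesssim\frac{\nu\omega_0\Lambda^3}{E_T}+\frac{\Lambda^4\psi_m^2}{\omega_0}\lesssim\nu\delta\Lambda^8 .$$

These two estimates fail with probability $O(e^{-g\Lambda^2})$, far below the probability of the resonance. No assumption of independence is therefore needed, and

$$\mathrm{Prob}\big(\Pi_\eta\ge\nu(1+2\delta)\big)\ge e^{-n[\Lambda+O(\ln\Lambda)]}.\tag{25}$$

Finally we pass from $\Pi_\eta$ to $\Pi$. The diffusive ensemble is invariant under shifts of the Fermi level, and $\Pi_\eta$ is an average of $\Pi$ over such shifts. Let $b=\nu(1+\delta)$ and $z_+=\max(z,0)$. The inequalities of Jensen and Hölder give

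$$\nu\delta\;\mathrm{Prob}\big(\Pi_\eta\ge\nu(1+2\delta)\big)\le\big\langle(\Pi_\eta-b)_+\big\rangle\le\big\langle(\Pi-b)_+\big\rangle\le\mathcal P_\psi^{\,1-1/\Lambda}\big\langle\Pi^\Lambda\big\rangle^{1/\Lambda}.$$

A moment of order $\Lambda\ll g$ is perturbative, so $\langle\Pi^\Lambda\rangle^{1/\Lambda}\simeq\nu$. It follows that

$$\mathcal P_\psi\ge e^{-n[\Lambda+O(\ln\Lambda)]}.\tag{26}$$

Equations (22)–(24) and (26) establish Eq. (2). On the second branch they give, for every non-negative profile,

$$\mathcal P_\psi=\left[\frac{|F_0|}{g(1+F_0)}\right]^{\pi\beta g/4}e^{O(g\ln\ln x)}.\tag{27}$$

The two branches cross at

$$(1+F_0)_c\simeq\sqrt{\frac{\mathcal J\ln g}{\pi g}},\tag{28}$$

which does not depend on $\beta$. At this point the optimal fluctuation changes abruptly from a collective shift of many levels to a single resonance.

## V. CONTRIBUTION TO PHYSICAL QUANTITIES

The statements in this section are estimates with exponential accuracy.

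The concentration of unstable regions of size $R$ is of order $\mathcal P/R^2$. In Ref. [5] the same factor $\mathcal P$ multiplies the Curie term in the susceptibility and the temperature-independent dephasing rate. Beyond the point (28), this factor exceeds the extrapolated Gaussian value by $\exp(\gamma x^2-n\ln x)$. At a fixed distance from the instability, the logarithm of the concentration is

$$\ln\mathcal P\simeq-\frac{\pi\beta}4\,g\ln g ,$$

instead of being of order $-g^2$. Equation (27) does not require proximity to the instability. It also gives the probability of a mean-field moment in an ordinary 2D metal with moderate exchange.

The new droplets have a core of size $R$ and a halo of radius about $R\sqrt x$, in which the intensity of the resonant state decays as $r^{-2}$. At temperature $T$ only frequencies $\omega\ge\pi T$ occur. Since $s_\omega\le\psi_m/\omega$, the mechanism operates for $T\lesssim E_T/x$, that is, below the level spacing of the core divided by $\delta$. Across the halo the interaction corrections change $F_0$ by an amount of order $\ln x/g$. This is much less than $1+F_0$, so treating $F_0$ as a constant is consistent.

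We have calculated the probability of the mean-field instability. The screening of the resulting moments at low temperature is a separate problem. Droplets with $R\lesssim l$ also lie outside our treatment, because their statistics depend on the microscopic form of the disorder [16].

## VI. CONCLUSIONS

We have obtained the probability to form a local spin droplet in a diffusive 2D metal throughout the paramagnetic region $g(1+F_0)\gg1$, Eq. (2). The Gaussian law of Ref. [5] persists up to $1+F_0\sim\sqrt{\ln g/g}$. Beyond that point it is replaced by the power law (27), with exponent $\pi\beta g/4$. The independence of the droplet size holds on both branches, and on the second branch the exponent is also independent of the droplet shape.

Two quantities are not determined exactly. The constant $\gamma$ is confined to an interval by Eq. (10), and the correction to the exponent in Eq. (27) is only bounded.

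## APPENDIX

### 1. Facts (i)–(iii)

Let $B_\omega=|\psi|^{1/2}b_\omega(H)|\psi|^{1/2}$ with $b_\omega(E)=\omega/(E^2+\omega^2)$. This positive operator is the Hermitian part of $iM_\omega$. Therefore $\|B\|\le\|M\|$, both in the operator norm and in the Hilbert–Schmidt norm $\|\cdot\|_2$.

(i) We have $dM/d\omega=-i|\psi|^{1/2}G^2|\psi|^{1/2}$ and $|\psi|^{1/2}GG^\dagger|\psi|^{1/2}=B/\omega$. The Cauchy–Schwarz inequality gives $\|dM/d\omega\|\le\|B\|/\omega\le\|M\|/\omega$ in either norm. Integrating over an octave proves (i).

(ii) The resolvent identity gives $\tilde M=(1+i\kappa M)^{-1}M$. Because $B\ge0$, for any vector $f$,

$$\|(1+i\kappa M)f\|^2\ge\|f\|^2+\kappa^2\|Mf\|^2 .$$

Hence $\|\tilde M\|\le1/\kappa$ and $\|\tilde M\|_2\le\|M\|_2$. Since $M-\tilde M=i\kappa M\tilde M$,

$$|X-\tilde X|\le\|M-\tilde M\|_2\,\|M+\tilde M\|_2\le2\kappa sY .$$

(iii) For two energies $E$ and $E'$, define

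$$\alpha_\omega=\big|\arctan(E/\omega)-\arctan(E'/\omega)\big|,\qquad a_\omega(E)=(E^2+\omega^2)^{-1/2}.$$

Then $\sin\alpha_\omega=\omega|E-E'|\,a_\omega(E)a_\omega(E')$. For $\eta<\omega_0$ we claim that

$$\alpha_\eta-\alpha_{\omega_0}\ge\sin\alpha_\eta-\frac\pi2\sin\alpha_{\omega_0}.$$

If $\alpha_{\omega_0}\le\pi/2$, this follows from $\alpha_\eta\ge\sin\alpha_\eta$ and $\alpha_{\omega_0}\le(\pi/2)\sin\alpha_{\omega_0}$. Otherwise $E$ and $E'$ have opposite signs, so $\alpha_\eta\ge\alpha_{\omega_0}>\pi/2$. The left side is then non-negative and the right side is non-positive.

Substituting the claim into Eq. (5) gives

$$\Pi_\eta-\Pi_{\omega_0}\ge\frac\eta\pi W_\eta-\frac{\omega_0}2W_{\omega_0},\qquad W_\omega=\sum_{ab}|\psi_{ab}|^2a_\omega(E_a)\,a_\omega(E_b).$$

For $\psi\ge0$ we have $W_\eta\ge Y_\eta\ge s_\eta^2$.

To bound $W_{\omega_0}$, choose $i\ge0$ such that $1/2<2^i\omega_0\,a_{\omega_0}(E)\le1$. For this $i$, $b_{2^i\omega_0}(E)\ge\frac25a_{\omega_0}(E)$. Thus $a_{\omega_0}\le\frac52\sum_ib_{2^i\omega_0}$, and

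$$W_{\omega_0}\le\frac{25}4\,\mathrm{Tr}\Big(\sum_iB_{2^i\omega_0}\Big)^2\le\frac{25}4\Big(\sum_iY_{2^i\omega_0}^{1/2}\Big)^2 .$$

This proves Eq. (7).

### 2. Bounds on $\mathcal J$

Writing the four resolvents in Eq. (9) as integrals of heat kernels gives

$$\mathcal J_\psi=24\pi^2\int\frac{dt_1\cdots dt_4}{(t_1+\dots+t_4)^2}\;\mathrm{Tr}\prod_{i=1}^4\big(e^{t_i\nabla^2}\psi\big).\tag{A1}$$

*Lower bound.* Take $\psi=(2a/\pi)^{1/2}e^{-ar^2}$, which is a limit of compactly supported profiles, and let $\tau_i=4at_i$. The trace is a Gaussian integral equal to $(2a/\pi)^2/Q$, where

$$Q=4e_1+3(\tau_1+\tau_3)(\tau_2+\tau_4)+4(\tau_1\tau_3+\tau_2\tau_4)+2e_3+e_4$$

and $e_k$ are the elementary symmetric polynomials of the $\tau_i$.

Put $\tau_i=zu_i$ with $\sum u_i=1$. Then $\mathcal J_\psi$ is the average of $\int_0^\infty z\,dz/Q$ over the uniform distribution of the $u_i$ on the simplex. Products of two, three and four distinct $u_i$ have averages $1/20$, $1/120$ and $1/840$. Jensen's inequality gives

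$$\mathcal J\ge\int_0^\infty\frac{dz}{4+z+z^2/15+z^3/840}=1.670\ldots$$

The integral is evaluated by partial fractions. The roots of the denominator are $-6.464$, $-15.090$ and $-34.446$.

*Upper bound.* Let $\mathbf b(u)$, $0\le u\le1$, be a Brownian loop with generator $\nabla^2$, and let $\mathbb E$ denote the average over loops. The gaps between four independent uniform points on the loop are uniform on the simplex, whose volume is $1/6$. Equation (A1) therefore becomes

$$\mathcal J_\psi=\pi\int_0^\infty dt\;\mathbb E\int h_t^4\,d^2r,\qquad h_t(\mathbf r)=\int_0^1\psi\big(\mathbf r+\sqrt t\,\mathbf b(u)\big)\,du .$$

In Fourier space, $\hat h_t(\mathbf q)=\hat\psi(\mathbf q)\,\phi(\sqrt t\,\mathbf q)$ with $\phi(\mathbf q)=\int_0^1e^{i\mathbf q\cdot\mathbf b(u)}du$.

The sharp Sobolev inequality [17] in two dimensions reads

$$\pi\int h^4d^2r\le\Big(\int\frac{d^2q}{(2\pi)^2}\,q\,|\hat h|^2\Big)^2 .$$

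Apply it to $h_t$, and then apply the Cauchy–Schwarz inequality with the normalized weight $|\hat\psi|^2$. This gives

$$\mathcal J_\psi\le\int_0^\infty d(q^2)\;\mathbb E|\phi(\mathbf q)|^4 .$$

The fourth power of $|\phi|$ places charges $+,+,-,-$ at four random points of the loop. Let $u_i$ be the gaps between them and $c_i$ the accumulated charges. The average over loops is $e^{-q^2\Delta}$ with $\Delta=\sum c_i^2u_i-(\sum c_iu_i)^2$. The bound on $\mathcal J_\psi$ is thus the mean of $1/\Delta$, and there are two cases.

With probability $1/3$ the charges alternate. Then $\Delta=u(1-u)$, where $u$ is the sum of two gaps and has density $6u(1-u)$. The mean of $1/\Delta$ is 6.

With probability $2/3$ they do not alternate. Then $\Delta=u+u'-(u-u')^2$, where the gaps $u,u'$ have density $6(1-u-u')$. The mean of $1/\Delta$ is

$$12\int_0^1(1-z^2)\,\mathrm{artanh}\,z\,dz=8\ln2-2 .$$

Adding the two cases gives $\mathcal J\le(2+16\ln2)/3$, which completes Eq. (10).
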